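\documentclass[11pt,a4paper]{article}
\usepackage[DIV=11]{typearea}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\onto}{\twoheadrightarrow}

\title{On the big theta lifts of arbitrary representations--\\ irreducibility and the conservation relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

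\begin{document}
\maketitle

\begin{abstract}
We study big theta lifts of arbitrary irreducible representations, for symplectic--even orthogonal dual pairs of any relative size over a non-archimedean local field of characteristic zero. For $\pi$ and $\sigma$ in Howe correspondence, we give a necessary and sufficient condition for both of their big lifts to be irreducible. It is stated in terms of extensions between irreducible representations and poles of standard $L$-factors at one point. On the representations with no pole at that point, we show that Howe duality and the conservation relation come from an exact sequence of abelian categories. This identifies their big lifts to smaller groups as universal extensions, and extends Hanzer's parity rule beyond tempered representations.

\smallskip
\noindent MSC2010: Primary 22E50, Secondary 11F27.\\
Keywords: theta correspondence; big theta lift; conservation relation; doubling zeta integral.
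\end{abstract}

\section{Introduction}

Let $F$ be a non-archimedean local field of characteristic zero. We consider a dual pair $(G,H)$ over $F$ in which one member is symplectic and the other is the full orthogonal group of an even-dimensional space. Let $\omega$ be its Weil representation. For $\pi\in\Irr(G)$, the largest $\pi$-isotypic quotient of $\omega$ is written $\pi\otimes\Theta(\pi)$. The big theta lift $\Theta(\pi)$ has finite length \cite{K}. By Howe duality \cite{GT}, it is zero or has a unique irreducible quotient $\theta(\pi)$, and this quotient determines $\pi$. We write $\Theta'$ and $\theta'$ for the lifts from $H$ to $G$.

The small lift $\theta(\pi)$ is known for every $\pi$ (\cite{AG}, \cite{BH}). However, see-saw identities and Jacquet module computations produce the big lift. One therefore wants to know when the two agree, and what else the big lift contains when they do not.

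\bigskip

For supercuspidal $\pi$ they agree, by Kudla \cite{K}. Mui\'c \cite{Mu} treated the discrete series whose lift is tempered. Hanzer \cite{H1} proved his conjecture that the big lift of any discrete series is irreducible or zero, and she settled the tempered case. There, lifts to larger groups are irreducible, while a lift to a smaller group is reducible exactly when a certain multiplicity in the $L$-parameter is odd and greater than one. Its length is then two \cite{H2}. For non-tempered representations, Chen and Zou \cite{CZ} gave a sufficient condition for irreducibility in terms of the cuspidal support.

More is known for pairs of general linear groups, where Godement--Jacquet integrals are available (\cite{FSX}, \cite{CLLTZ}, \cite{Wu}, \cite{Dr}). In particular, Droschl's computation for ladder representations \cite{Dr} shows that the big lift can be irreducible in spite of poles of the $L$-factors. So one should not expect an exact criterion involving only the $L$-factor of $\pi$.

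\bigskip

In this paper there is no assumption on the representations. We name the groups so that $G$ is the smaller one. Thus $l=n-m+\epsilon$ equals $-b$ for an odd $b\ge1$, where $n,m$ are the dimensions of the spaces of $G,H$, and $\epsilon=1$ or $-1$ according as $G$ is symplectic or orthogonal. For an irreducible representation $\xi$ of either group put
\[
p(\xi)=\text{the order of the pole of }L(s,\xi\times\chi)\text{ at }s=a:=\frac{b+1}{2},
\]
where $\chi$ is the quadratic character attached to the other member of the pair. This number is read off from the Langlands data. Two irreducible representations are called \emph{adjacent} if they have a non-split extension.

\begin{thm}\label{intro}
Let $\pi\in\Irr(G)$ and $\sigma=\theta(\pi)\neq0$. The big lifts $\Theta(\pi)$ and $\Theta'(\sigma)$ are both irreducible if and only if the following conditions hold.
\begin{itemize}
\item[(a)] Every $\sigma'$ adjacent to $\sigma$ satisfies $p(\sigma')\ge p(\sigma)$.
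\item[(b)] Every $\pi'$ adjacent to $\pi$ satisfies $p(\pi')\ge p(\pi)$, and if equality holds then $\theta(\pi')\ne0$.
\end{itemize}
\end{thm}

Thus reducibility has exactly two sources: a drop in the order of the pole, and an adjacent representation which does not occur in the correspondence. Occurrence is decided in \cite{BH}, so the criterion concerns only the representation theory of $G$ and of $H$ separately. We also give a criterion for each of the two lifts by itself, at the price of one further condition on an induced representation (Corollary \ref{single}).

The second source is explained by a structural result. Call a representation of finite length \emph{regular} if $p=0$ on all its irreducible subquotients, and let $\cR(G)$ be the category of such representations. It contains every irreducible representation whose Langlands exponents are less than $a$. Let $G^-$ be the smaller partner of $G$, with the same difference $b$, in the other Witt tower. We prove in Theorem \ref{regular} that theta lifting gives an exact sequence of abelian categories
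\[
\cR(G^-)\longrightarrow\cR(G)\longrightarrow\cR(H).
\]
This means that the functors are exact, that the image of the first is the kernel of the second, and that the Serre quotient by this kernel is equivalent to the image of the second. On irreducible objects one recovers Howe duality and the conservation relation. A functorial form of the correspondence was suggested by Prasad \cite{Pr}.

It follows that, for regular $\sigma$, the big lift $\Theta'(\sigma)$ is the universal extension of $\theta'(\sigma)$ by regular representations which do not lift to $H$. Its reducibility is governed by the number $k$ of times that $\sigma$ can be lifted successively to smaller groups with the same difference $b$. The lift is irreducible for even $k$ and reducible for odd $k>1$ (Theorem \ref{parity}), and the second assertion holds for all $\sigma$, regular or not. For tempered $\sigma$ the number $k$ is Hanzer's multiplicity.

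\bigskip

The proofs use neither Arthur packets nor the local Langlands correspondence. We start from the doubling see-saw and from the Jacquet module argument of M\'inguez \cite{Mi} and Gan--Takeda \cite{GT}, and apply them to representations of finite length. The main step is to evaluate the doubling zeta integral on a representation of length two and to compare its poles on the two constituents. A related comparison, for maps between costandard modules of $\GL_n$, is made in \cite{Dr}. Along the way we see that regular irreducible representations have irreducible or zero lifts to larger groups. This step is close to \cite[\S4]{GT} and \cite{FSX}, and it contains Mui\'c's conjecture.

Two things are not achieved here. We do not describe adjacency combinatorially in terms of Langlands data. Also, when there is a pole, we determine only the leading composition factors of the big lift (Corollary \ref{leading}); for the whole lift we have only a formula as a Jacquet module (Proposition \ref{formula}).

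\section{Preliminaries}

All representations are smooth and complex. We fix an additive character of $F$ and a quadratic character $\chi_V$. All orthogonal spaces have even dimension and discriminant character $\chi_V$, except for the doubled spaces below. We also fix an odd $b\ge1$ and put $a=(b+1)/2$. The letter $K$ stands for the isometry group of a symplectic or orthogonal space $U$. We now list our notation and the known results that we need.

\begin{enumerate}
\item Put $\chi=\chi_V$, $\epsilon=1$ if $K$ is symplectic, and $\chi=1$, $\epsilon=-1$ if $K$ is orthogonal. Let $\nu=|\det|$. To the segment $\{\chi\nu^x,\ldots,\chi\nu^y\}$ are attached the essentially square-integrable representation $\delta[x,y]$ and the character $\zeta(x,y)=\chi\nu^{(x+y)/2}$ of $\GL_{y-x+1}$. When we pass to the other member of a dual pair, $\chi$ changes accordingly, and we suppress this twist. We abbreviate
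\[
\zeta=\zeta(1-a,a-1),
\]
a unitary character of $\GL_b$. The stabilizer of an isotropic subspace of dimension $t$ is $P_t$, and $R_{P_t}$ is the normalized Jacquet functor.

\item Let $\eta$ be the MVW involution \cite{MVW}; it is the identity for orthogonal groups. Put $M^*=(M^\vee)^\eta$. This is an exact contravariant involution on representations of finite length, and it fixes the irreducible ones. In particular, adjacency is symmetric. For a dual pair $(K,K')$ we define
\[
\Theta(M)=(\omega\otimes M^\eta)_K,\qquad \Theta'(N)=(\omega\otimes N^\eta)_{K'},\qquad \sT=\Theta'\Theta .
\]
These functors are covariant and right exact, and they preserve finite length. On irreducible representations $\Theta$ and $\Theta'$ are the big lifts. For $M,N$ of finite length there is a natural isomorphism
\begin{equation}\label{adj}
\Hom_K(\Theta'N,M)\cong\Hom_{K'}(N,(\Theta M^*)^*),
\end{equation}
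since both sides are the space of invariant forms on $\omega\otimes N^\eta\otimes M^\vee$. Using it twice, we get
\begin{equation}\label{selfadj}
\Hom_K(\sT M_1,M_2)\cong\Hom_K(\sT M_2^*,M_1^*).
\end{equation}

\item For odd $l$, the group $K$ has two \emph{partners of level $l$}, acting on spaces of dimension $\dim U+\epsilon-l$. If $K$ is symplectic, they lie in the two orthogonal Witt towers. If $K$ is orthogonal, they are the same symplectic group, taken with $\omega$ and with $\omega\otimes\det$. We write $\Theta_l^\pm$ and $\sT_l^\pm$ for the corresponding functors, which are zero if the space does not exist. The sign $+$ refers to the towers and the Weil representations of the given pair $(G,H)$, and is often omitted. A statement proved for one sign holds for the other, after a twist by $\det$ if necessary. For irreducible $\xi$, the tower property and the conservation relation \cite{SZ} give
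\begin{equation}\label{cons}
\Theta^\pm_b\xi\neq0\ \Longrightarrow\ \Theta^\pm_{-b}\xi\neq0,\qquad\qquad
\Theta^\pm_{-b}\xi\neq0\iff\Theta^\mp_b\xi=0 .
\end{equation}
So at least one of the two lifts of level $-b$ is non-zero.

\item Write $\xi\in\Irr(K)$ as a Langlands quotient $L(\delta_r,\ldots,\delta_1;\tau)$. Let $\fm(\xi)$ be the multiset of those $\delta_i$ which are of the form $\delta[x,y]$ with an integer $x\ge a$. Let $d(\xi)$ be the sum of the lengths of their segments. Let $\xi^\flat$ be the Langlands quotient of the remaining data, a representation of a smaller group in the tower of $K$. Then $\xi$ is determined by $\fm(\xi)$ and $\xi^\flat$. The $L$-factor is multiplicative on Langlands data, and it is holomorphic for $\mathrm{Re}\,s>0$ when the representation is tempered \cite[\S\S6--7]{Y2}. Hence
\[
p(\xi)=\#\{\delta[x,y]\in\fm(\xi):x=a\}.
\]
In particular $\xi^\flat$ is regular.

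\item Let $K'$ be a partner of $K$ of level $l$. By Kudla \cite{K} (see \cite[Lemma 3.1]{GT}), the Jacquet module of $\omega$ along $P_t\subset K$ has a filtration with successive quotients
\begin{equation}\label{kudla}
J^j=\Ind\Bigl(\zeta\bigl(\tfrac{1-l}2,\tfrac{1-l}2+t-j-1\bigr)\otimes C_c^\infty(\GL_j)\otimes\omega_j\Bigr),\qquad 0\le j\le t .
\end{equation}
The induction is from the parabolic subgroup of type $(t-j,j)$ in $\GL_t$ and from $P_j\subset K'$. Here $\omega_j$ is the Weil representation of the classical factors of $P_t$ and $P_j$. The piece $J^0$ is a quotient, $J^t$ is a subrepresentation, and $J^j=0$ if $j$ exceeds the Witt index for $K'$.

\item Let $U_1$ be the sum of $U$ and $c\ge0$ hyperbolic planes, with isometry group $K_1$. Let $I_c(s)$ be the representation of the isometry group of $U_1\oplus U^-$ induced from the character $\chi\nu^s$ of a Siegel parabolic subgroup. Its restriction to $K_1\times K$ has an increasing filtration with successive quotients
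\begin{equation}\label{bdry}
\Ind_{P_{c+t}\times P_t}^{K_1\times K}\bigl(\chi\nu^{s+t/2}\otimes\chi\nu^{s+(c+t)/2}\otimes C_c^\infty(K_{(t)})\bigr),\qquad t=0,1,\ldots,
\end{equation}
where $K_{(t)}$ is the classical factor of $P_t$. For $c=0$ see \cite{KR2} or \cite[Lemma 3.2]{GT}. The computation is the same for every $c$. The orbit of a Lagrangian $Y$ is determined by $t=\dim(Y\cap U^-)$, and its stabilizer consists of the elements of $P_{c+t}\times P_t$ whose classical components agree. With $\varrho=(\dim U+c+\epsilon)/2$, the stabilizer acts by $\chi\nu^{s+\varrho}$ on both general linear factors. The square roots of the two modulus characters are $\nu^{\varrho-t/2}$ and $\nu^{\varrho-(c+t)/2}$, which gives \eqref{bdry}.

\item For a partner of $K$ of level $l$, let $\Omega_l^\pm$ be the space of coinvariants, under that partner, of the Weil representation attached to $U\oplus U^-$. As a representation of $K\times K$ it is $(\omega\otimes\overline\omega)_{K'}$. Hence $(\Omega^\pm_l\otimes M)_K\cong\sT_l^\pm M$, the coinvariants being taken for the second factor. By Rallis, $\Omega_l^\pm$ embeds in $I_0(-l/2)$. By \cite{KR1} and \cite{Y1} (see \cite[\S7]{GI}),
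\[
I_0(b/2)/\Omega^\pm_{-b}\cong\Omega_b^\mp .
\]
So, putting $\sI M=(I_0(b/2)\otimes M)_K$, we have natural exact sequences
\begin{equation}\label{doubling}
\sT^\pm_{-b}M\longrightarrow\sI M\longrightarrow\sT^\mp_bM\longrightarrow0 .
\end{equation}
Now take $c=b$. The partners of $K$ of level $-b$ are the partners of $K_1$ of level $b$. By the same references, $I_b(0)$ is the direct sum of the two spaces of coinvariants attached to them. Therefore
\begin{equation}\label{doubling0}
(I_b(0)\otimes M)_K\cong\Xi^+M\oplus\Xi^-M,\qquad \Xi^\pm:=(\Theta_b^\pm)'\circ\Theta^\pm_{-b}.
\end{equation}
Here $\Xi^\pm$ lifts from $K$ to a partner and then on to $K_1$.

\item Let $\xi$ be irreducible. As $f_s$ runs over the holomorphic sections of $I_0(s)$, the largest order of a pole at $s=b/2$ of the doubling zeta integrals $\int_Kf_s(1,g)\xi(g)v\,dg$ is $p(\xi)$. This is Yamana's theorem that $L(s+\frac12,\xi\times\chi)$ is the greatest common divisor of the zeta integrals of good sections \cite[\S5]{Y2}; in the right half-plane the good sections are the holomorphic ones.

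\item We write $H_i(K,-)$ for the derived functors of coinvariants. For a parabolic subgroup $P$ with Levi factor $L$, the dual form of Frobenius reciprocity is
\begin{equation}\label{frob}
H_i(K,\Ind_P^K(A)\otimes M)\cong H_i(L,A\otimes R_P(M)).
\end{equation}
Central elements of $L$ act trivially on the right-hand side. Suppose that $M$ has finite length and that a factor $\GL_t$ of $L$ acts on $A$ by a character $\mu$. Then, by the action of the Bernstein centre, only the summand of $R_P(M)$ with the cuspidal support of $\mu^{-1}$ contributes.
\end{enumerate}

Let $S=\{\chi\nu^{-x}:x\in\Z,\ x\ge a\}$. For $M$ of finite length, let $D_t(M)$ be the direct summand of $R_{P_t}(M)$ on which the cuspidal support of $\GL_t$ lies in $S$. This is an exact functor. The next two lemmas carry out the argument of \cite{Mi} and \cite[\S5]{GT} for all the exponents in $S$ at once.

\begin{lem}\label{top}
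Let $\xi\in\Irr(K)$ and $d=d(\xi)$. Let $\rho(\xi)$ be the contragredient of the Langlands quotient for $\GL_d$ attached to $\fm(\xi)$. Then $D_t(\xi)=0$ for $t>d$, and $D_d(\xi)\cong\rho(\xi)\otimes\xi^\flat$. Moreover, $p(\xi)=0$ if and only if $\chi\nu^{-a}$ does not occur in the $\GL_t$-support of any $D_t(\xi)$.
\end{lem}

\begin{proof}
We apply Tadi\'c's formula for Jacquet modules (\cite{Ta}, \cite[\S15]{MT}) to the standard module of $\xi$. The tempered part contributes nothing to a general linear factor with support in $S$, by Casselman's criterion. A factor with segment $[\rho\nu^x,\rho\nu^y]$, where $\rho$ is unitary and $x+y>0$, contributes two pieces, with segments $[\widetilde\rho\nu^{-i},\widetilde\rho\nu^{-x}]$ and $[\rho\nu^{j+1},\rho\nu^y]$. The second must be empty, since $y>0$. The first can be non-empty only for a factor in $\fm(\xi)$, and it can contain $\chi\nu^{-a}$ only if $x=a$. Thus $D_t(\xi)=0$ for $t>d$, and $\chi\nu^{-a}$ does not occur if $p(\xi)=0$.

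Suppose that a factor outside $\fm(\xi)$ stands to the left of a factor in $\fm(\xi)$ in the standard module, and lies on the same cuspidal line. Then its segment contains that of the latter, so the two commute. We can thus move $\fm(\xi)$ to the left. Now $\xi$ is the unique irreducible subrepresentation of the dual standard module, so $\xi\hookrightarrow\rho(\xi)\rtimes\xi^\flat$. We have $D_t(\xi^\flat)=0$ for $t>0$, and $S$ is disjoint from its contragredient. Hence Tadi\'c's formula gives $D_d(\rho(\xi)\rtimes\xi^\flat)=\rho(\xi)\otimes\xi^\flat$. By Frobenius reciprocity this is $D_d(\xi)$. If $p(\xi)>0$, then $\chi\nu^{-a}$ occurs in the support of $\rho(\xi)$.
\end{proof}

\begin{lem}\label{commute}
Let $l=\pm b$ and let $M$ have finite length. Then $D_t(\Theta_lM)\cong\Theta_l(D_tM)$, where on the right $\Theta_l$ is applied to the classical factor. In particular, $\Theta_l$ preserves regularity.
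\end{lem}

\begin{proof}
We use \eqref{kudla} for the Jacquet module along $P_t$ in the \emph{target} group. For $j<t$, the inducing character has $\chi\nu^{(1+l)/2}$ in its support. Since $(1+l)/2$ equals $a$ or $1-a$, this character is not in $S$.

Let $z$ be the element of the Bernstein centre of $\GL_t$ whose value at a cuspidal support $\{\rho_i\}$ is $\prod_iL(-\frac{1+l}2,\chi\rho_i)^{-1}$. It kills $J^j$ for $j<t$, and it is non-zero on every support in $S$. By the long exact sequence in homology, the kernel and the cokernel of
\[
(J^t\otimes M^\eta)_K\longrightarrow R_{P_t}(\Theta_lM)
\]
are killed by a power of $z$. By \eqref{frob}, the left-hand side is $\Theta_l(R_{P_t}M)$. Both sides have finite length, so the map is an isomorphism on the summands with support in $S$. The last assertion follows from Lemma \ref{top}.
\end{proof}

\begin{cor}\label{leading}
Let $l=\pm b$ and $\xi\in\Irr(K)$. Every irreducible subquotient $\xi'$ of $\Theta_l\xi$ has $d(\xi')\le d(\xi)$. Those with $d(\xi')=d(\xi)$ have $\fm(\xi')=\fm(\xi)$, and $\xi'\mapsto(\xi')^\flat$ matches them, with multiplicities, with the composition factors of $\Theta_l(\xi^\flat)$. Further, $\Theta_l\xi\ne0$ if and only if $\Theta_l(\xi^\flat)\neq0$. In that case $\fm(\theta_l\xi)=\fm(\xi)$ and $(\theta_l\xi)^\flat=\theta_l(\xi^\flat)$.
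\end{cor}

\begin{proof}
Let $d=d(\xi)$. By the two lemmas, $D_t(\Theta_l\xi)=0$ for $t>d$, and $D_d(\Theta_l\xi)=\rho(\xi)\otimes\Theta_l(\xi^\flat)$. This proves the first two assertions. If $\theta_l\xi\neq0$, then $\xi$ is in turn a lift of $\theta_l\xi$, so $d(\theta_l\xi)=d$. Hence $(\theta_l\xi)^\flat$ is a quotient of $\Theta_l(\xi^\flat)$, and the rest follows.
\end{proof}

Let $\cO$ be the local ring of $\C[q^{s},q^{-s}]$ at $s=b/2$, where $q$ is the order of the residue field of $F$, and let $u$ be a uniformizer of $\cO$. Define $\sI_\cO M$ like $\sI M$, but with the holomorphic sections of $I_0(s)$ over $\cO$. Thus $\sI_\cO M/u\,\sI_\cO M=\sI M$. The term $t=0$ of \eqref{bdry} gives a map $M\otimes\cO\to\sI_\cO M$.

\begin{lem}\label{zeta}
Let $M\neq 0$ have finite length.
\begin{itemize}
\item[(i)] If $M$ is regular, there are natural isomorphisms $M\cong\sI M$ and $\zeta\rtimes M\cong\Xi^+M\oplus\Xi^-M$.
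\item[(ii)] There is a unique $\cO[K]$-linear map $Z_M:\sI_\cO M\to M\otimes\cO[u^{-1}]$ which is the identity on $M\otimes\cO$. It is natural in $M$, and it has a pole of some finite order $e(M)\ge0$. If $M$ is irreducible, then $e(M)=p(M)$.
\end{itemize}
\end{lem}

\begin{proof}
For $(c,s)=(0,b/2)$ and for $(c,s)=(b,0)$, the character of $\GL_t$ in \eqref{bdry} is $\zeta(a,a+t-1)$. For $t\ge1$, the support of its inverse lies in $S$ and contains $\chi\nu^{-a}$. So if $M$ is regular, Lemma \ref{top} and \eqref{frob} show that all the terms with $t\ge1$ have zero homology against $M$. The term $t=0$ gives $M$ and $\zeta\rtimes M$, respectively. With \eqref{doubling0}, this proves (i).

For general $M$, a central element of $\GL_t$ satisfies a polynomial equation on $R_{P_t}(M)$. Hence, for $t\ge1$, the homology of the $t$-th term over $\cO$ is killed by a non-zero element of $\cO$. So the kernel and the cokernel of $M\otimes\cO\to\sI_\cO M$ are killed by a power of $u$. This gives the existence, uniqueness and naturality of $Z_M$, and it bounds the pole. For irreducible $M$, uniqueness shows that $Z_M$ is the doubling zeta integral, and item 8 applies.
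\end{proof}

For $e\ge e(M)$ we denote by $Z_M^{(e)}:\sI M\to M$ the reduction of $u^eZ_M$ modulo $u$. It is non-zero exactly when $e=e(M)$.

\section{The main result}

From now on $\Theta=\Theta^+_{-b}$ is the lift from $G$ to $H$, and $\Theta'=\Theta^+_b$ is the lift from $H$ to $G$. Let $\pi\in\Irr(G)$ and $\sigma=\theta(\pi)\ne0$. By Corollary \ref{leading}, $p(\pi)=p(\sigma)$.

An \emph{obstruction} for $\sigma$ is an adjacent $\sigma'$ with $p(\sigma')<p(\sigma)$. An \emph{obstruction} for $\pi$ is an adjacent $\pi'$ such that either $p(\pi')<p(\pi)$, or $p(\pi')=p(\pi)$ and $\Theta\pi'=0$. The following statement contains Theorem \ref{intro}.

\begin{thm}\label{main}
\begin{itemize}
\item[(i)] The representations $\Theta\pi$ and $\Theta'\sigma$ are both irreducible if and only if neither $\pi$ nor $\sigma$ has an obstruction.
\item[(ii)] If $\sigma$ has no obstruction, then $\Theta\pi$ is irreducible. If $\sigma'$ is an obstruction for $\sigma$ and $\Theta'\sigma'=0$, then $\sigma'$ is a subquotient of $\Theta\pi$. The same holds with the roles of $\pi$ and $\sigma$ exchanged.
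\end{itemize}
\end{thm}

The proof has three steps. We first describe the correspondence on regular representations. We then find the leading composition factors of the round trips $\Theta'\Theta\pi$ and $\Theta\Theta'\sigma$. Finally we determine all their quotients of length two.

Let $\cR^\theta(H)\subset\cR(H)$ consist of the representations all of whose irreducible subquotients have a non-zero lift to $G$. Let $G^-$ be the partner of $G$ of level $b$ and sign $-$.

\begin{thm}\label{regular}
\begin{itemize}
\item[(i)] The functor $\Theta:\cR(G)\to\cR(H)$ is exact, and $\Theta'$ is its left adjoint. It takes an irreducible representation to an irreducible one or to zero.
\item[(ii)] Its kernel $\mathcal N$ is the essential image of the theta functor $\cR(G^-)\to\cR(G)$, and it induces an equivalence $\cR(G)/\mathcal N\simeq\cR^\theta(H)$. On $\cR^\theta(H)$ the functor $\Theta'$ is fully faithful, and $\Theta\Theta'\cong\mathrm{id}$.
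\item[(iii)] Let $\sigma=\theta(\pi)$ be regular. Then $\Theta'\sigma$ is regular, it has $\pi$ as its unique irreducible quotient, and the kernel of $\Theta'\sigma\onto\pi$ lies in $\mathcal N$. Every representation with these three properties is a quotient of $\Theta'\sigma$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{commute}, both functors preserve regularity. Let $N\in\cR^\theta(H)$. By \eqref{cons} and right exactness, $\Theta^-_{-b}N=0$. So Lemma \ref{zeta}(i) and \eqref{doubling}, applied to the group $H$, give
\begin{equation}\label{round}
N\cong\sI N\cong\Theta\Theta'N .
\end{equation}
If $\pi$ is regular and irreducible and $\sigma=\theta(\pi)\neq0$, we get $\sigma\cong\Theta\Theta'\sigma\onto\Theta\pi$. Hence $\Theta\pi=\sigma$.

For $M\in\cR(G)$, the sequence \eqref{doubling} for $G$ gives a natural map $\Theta'\Theta M\to\sI M\cong M$. By \eqref{adj}, it corresponds to a natural map
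\[
\gamma_M:\Theta M\longrightarrow(\Theta M^*)^* .
\]
Let $M$ be irreducible. Then the two sides are both zero or both irreducible. In the second case $\Theta^-_bM=0$, so $\Theta'\Theta M\to M$ is onto and $\gamma_M\neq0$. Thus $\gamma_M$ is an isomorphism.

The source of $\gamma$ is right exact and its target is left exact. Let $0\to M_1\to M\to M_2\to0$ be exact, and suppose that $\gamma_{M_1}$ and $\gamma_{M_2}$ are isomorphisms. Then both functors take this sequence to a short exact one, and $\gamma_M$ is an isomorphism too. By induction on the length, $\gamma$ is an isomorphism on $\cR(G)$ and $\Theta$ is exact there. Now \eqref{adj} is the adjunction asserted in (i).

By (i) and \eqref{round}, the essential image of $\Theta$ is $\cR^\theta(H)$. Let $\iota:N\to\Theta\Theta'N$ be the unit of the adjunction, for $N\in\cR^\theta(H)$. Then $\Theta'(\iota)$ is a split injection, and by \eqref{round} its source and target have the same length. So $\Theta'(\operatorname{coker}\iota)=0$. A non-zero object of $\cR^\theta(H)$ has a non-zero lift, so $\iota$ is onto, and hence bijective by \eqref{round}. Therefore $\Theta'$ is fully faithful on $\cR^\theta(H)$. An exact functor with a fully faithful adjoint induces an equivalence modulo its kernel \cite[Ch.~III, \S2]{Ga}.

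By exactness and \eqref{cons}, $\mathcal N$ consists of the regular representations all of whose irreducible subquotients have a non-zero lift to $G^-$. By what we have just proved, applied to the pair $(G^-,G)$, this is the essential image of $\cR(G^-)$. This proves (ii).

Since $\Theta\Theta'\sigma=\sigma=\Theta\pi$, the kernel of $\Theta'\sigma\onto\pi$ lies in $\mathcal N$. Let $M$ be any representation with the three properties in (iii). Then $\Theta M=\sigma$, and the cokernel of the counit $\Theta'\Theta M\to M$ lies in $\mathcal N$. This cokernel does not have $\pi$ as a quotient, so it is zero.
\end{proof}

\begin{prop}\label{trip}
Let $l=\pm b$, and let $\xi\in\Irr(K)$ satisfy $\Theta_l\xi\neq0$.
\begin{itemize}
\item[(i)] The representation $\xi$ occurs once in $\sT_l\xi$, and it is the unique irreducible quotient.
\item[(ii)] Let $\xi'$ be another irreducible subquotient of $\sT_l\xi$. Then either $d(\xi')<d(\xi)$, or else $l=-b$, $\fm(\xi')=\fm(\xi)$ and $\Theta_l\xi'=0$.
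\item[(iii)] If $l=-b$, then $\sT_l\xi\to\sI\xi$ is onto. If $l=b$, then $\sI\xi\cong\sT_l\xi$.
\end{itemize}
Consequently, for every $\xi\in\Irr(K)$, the representation $\sI\xi$ has no irreducible quotient other than $\xi$.
\end{prop}

\begin{proof}
Let $d=d(\xi)$. By Lemmas \ref{top} and \ref{commute}, $D_t(\sT_l\xi)=0$ for $t>d$, and $D_d(\sT_l\xi)=\rho(\xi)\otimes\sT_l(\xi^\flat)$. By Theorem \ref{regular}, $\sT_b(\xi^\flat)=\xi^\flat$ when $l=b$. When $l=-b$, the representation $\sT_{-b}(\xi^\flat)$ contains $\xi^\flat$ once, and its other composition factors have zero lift. With Corollary \ref{leading}, this proves (ii) and the multiplicity statement in (i).

Let $\xi'$ be an irreducible quotient of $\sT_l\xi$. By \eqref{selfadj}, $\xi$ is a quotient of $\sT_l\xi'$. So $\Theta_l\xi'\neq0$ and $d(\xi')=d(\xi)$, and (ii) forces $\xi'\cong\xi$. Part (iii) follows from \eqref{cons} and \eqref{doubling}. For the last assertion, use a lift of level $-b$ which is non-zero on $\xi$.
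\end{proof}

The next proposition is the heart of the matter.

\begin{prop}\label{two}
Let $0\to\xi'\to X\to\xi\to0$ be a non-split extension of irreducible representations of $K$. Put $p=p(\xi)$ and $p'=p(\xi')$.
\begin{itemize}
\item[(i)] Assume $\Theta_{-b}\xi\ne0$. Then $X$ is a quotient of $\sT_{-b}\xi$ if and only if either $p'<p$, or $p'=p$ and $\Theta_{-b}\xi'=0$.
\item[(ii)] Assume $\Theta_b\xi\neq0$. Then $X$ is a quotient of $\sT_b\xi$ if and only if $p'<p$.
\end{itemize}
\end{prop}

\begin{proof}
If $\xi'\cong\xi$, all the conditions fail, by Proposition \ref{trip}(i). So assume $\xi'\not\cong\xi$. Since $X$ is not split, a map to $X$ is onto as soon as its composite with $X\to\xi$ is non-zero.

We claim that
\[
e(X)=\max(p,p').
\]
The inequality $\ge$ follows from the naturality of $Z$. Suppose that $e=e(X)$ is larger. Then the non-zero map $Z_X^{(e)}$ induces zero on $\sI\xi'$ and on $\sI\xi$. It therefore comes from a non-zero map $\sI\xi\to\xi'$, which contradicts Proposition \ref{trip}. This proves the claim.

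\emph{Sufficiency.} Let $p'<p$. Then $Z_X^{(p)}$ vanishes on the image of $\sI\xi'$, and it induces the non-zero map $Z_\xi^{(p)}$ on the quotients. So it gives a surjection $\sI\xi\onto X$. Proposition \ref{trip}(iii) now gives the assertion in both (i) and (ii).

Let $p'=p$, $\Theta_{-b}\xi\neq0$ and $\Theta_{-b}\xi'=0$. Then $\sT_{-b}X=\sT_{-b}\xi$. Consider
\begin{equation}\label{zmap}
z:\ \sT_{-b}X\longrightarrow\sI X\xrightarrow{\ Z_X^{(p)}\ }X .
\end{equation}
Its composite with $X\to\xi$ is non-zero by Proposition \ref{trip}(iii). So $z$ is onto.

\emph{Necessity in} (i). Let $f:\sT_{-b}\xi\onto X$. By Proposition \ref{trip}(ii), $d(\xi')\le d(\xi)$. The dual $X^*$ is a non-split extension with quotient $\xi'$ and subrepresentation $\xi$.

Suppose that $p'>p$. Choose a sign for which $\Theta^\pm_{-b}\xi'\neq0$. By sufficiency, $X^*$ is a quotient of $\sT^\pm_{-b}\xi'$. Since $p\neq p'$, we have $\fm(\xi)\ne\fm(\xi')$. So Proposition \ref{trip}(ii) gives $d(\xi)<d(\xi')$, a contradiction.

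Suppose that $p'=p$ and $\Theta_{-b}\xi'\neq0$. The map $z$ of \eqref{zmap} then induces non-zero maps on both $\sT_{-b}\xi'$ and $\sT_{-b}\xi$. View $f$ as a map on $\sT_{-b}X$; it vanishes on the image of $\sT_{-b}\xi'$. Since $\Hom(\sT_{-b}\xi,\xi)$ is one-dimensional, we may scale $f$ so that $z-f$ takes values in $\xi'$. We obtain a map $\sT_{-b}X\to\xi'$ which is non-zero on $\sT_{-b}\xi'$. By \eqref{selfadj}, it corresponds to a map $\sT_{-b}\xi'\to X^*$ whose composite with $X^*\to\xi'$ is non-zero. This map is onto. Thus each of $\xi,\xi'$ is a subquotient of the round trip of the other, and both have non-zero lifts. Proposition \ref{trip}(ii) gives $d(\xi)<d(\xi')<d(\xi)$, which is absurd.

\emph{Necessity in} (ii). Let $X$ be a quotient of $\sT_b^+\xi$. Then $d(\xi')<d(\xi)$ by Proposition \ref{trip}(ii). By \eqref{cons} and Proposition \ref{trip}(iii), $X$ is also a quotient of $\sT^+_{-b}\xi$. So, by (i), we only have to exclude the case where $p'=p$ and $\Theta^+_{-b}\xi'=0$. In that case \eqref{cons} gives $\Theta^-_{-b}\xi'\neq0$ and $\Theta^-_{-b}\xi=0$. By sufficiency, $X^*$ is a quotient of $\sT^-_{-b}\xi'$. Hence $d(\xi)\le d(\xi')$, a contradiction.
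\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{trip}(i), each of $\Theta\Theta'\sigma$ and $\Theta'\Theta\pi$ has a unique irreducible quotient. So it is reducible if and only if it has a non-split quotient of length two. Proposition \ref{two} therefore says that $\Theta\Theta'\sigma$ is irreducible if and only if $\sigma$ has no obstruction, and that $\Theta'\Theta\pi$ is irreducible if and only if $\pi$ has no obstruction.

If $\Theta\pi=\sigma$ and $\Theta'\sigma=\pi$, both round trips are irreducible. Conversely, we have surjections $\Theta\Theta'\sigma\onto\Theta\pi$ and $\Theta'\Theta\pi\onto\Theta'\sigma$. This proves (i) and the first assertion of (ii).

Let $\sigma'$ be an obstruction with $\Theta'\sigma'=0$, and let $X$ be a corresponding quotient of $\Theta\Theta'\sigma$. Let $M$ be the kernel of $\Theta'\sigma\onto\pi$. The map $\Theta\Theta'\sigma\to\sigma$ factors through $\Theta\pi$, so the composite $\Theta M\to\Theta\Theta'\sigma\to X$ takes values in $\sigma'$. By \eqref{adj}, with the two groups exchanged, $\Hom(\Theta M,\sigma')=0$. Hence $X$ is a quotient of $\Theta\pi$. The argument for $\pi$ is the same.
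\end{proof}

\bigskip

We now look more closely at the lifts to smaller groups. Let $\theta_b\sigma\neq0$, and let $k(\sigma)$ be the largest $k$ with $\theta_b^k(\sigma)\neq0$. All these lifts are taken with the sign $+$. Nothing is lost by this: a representation $\theta_b^j(\sigma)$ with $j\ge1$ has a non-zero $\Theta^+_{-b}$, so its $\Theta^-_b$ vanishes by \eqref{cons}.

\begin{lem}\label{four}
For $M$ of finite length, there is an exact sequence
\[
\Theta_{-b}M\longrightarrow\zeta\rtimes\Theta_bM\longrightarrow\Theta_b(\zeta\rtimes M)\longrightarrow\Theta_{-b}M\longrightarrow0 .
\]
\end{lem}

\begin{proof}
Let $\cO_0$ be the local ring of $\C[q^s,q^{-s}]$ at $s=0$, and regard $\zeta\nu^s$ as a character with values in $\cO_0$. By \eqref{frob}, $\Theta_b(\zeta\nu^s\rtimes M)$ is the space of coinvariants of $R_{P_b}(\omega)\otimes\zeta\nu^s\otimes M^\eta$ under the Levi factor. We apply \eqref{kudla} with $l=t=b$.

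For $j<b$, the group $\GL_{b-j}$ acts by $\zeta(1-a,a-1-j)$ in $J^j$, and by the same character times $\nu^s$ on the Jacquet module of $\zeta\nu^s$. The product of these is $\nu^{s-j}$. So $J^j$ has no homology over $\cO_0$ when $0<j<b$. The homology of $J^0$ is torsion, and in degree zero it is $\Theta_{-b}M$, on which the maximal ideal acts by zero. The coinvariants of $J^b$ are $\zeta\nu^s\rtimes\Theta_bM$, which is torsion-free. We get an exact sequence
\[
0\longrightarrow\zeta\nu^s\rtimes\Theta_bM\longrightarrow\Theta_b(\zeta\nu^s\rtimes M)\longrightarrow\Theta_{-b}M\longrightarrow0 .
\]
Now apply the snake lemma to multiplication by a uniformizer.
\end{proof}

\begin{thm}\label{parity}
Let $\sigma\in\Irr(H)$ be regular, with $\pi=\theta_b(\sigma)\neq0$, and let $k=k(\sigma)$.
\begin{itemize}
\item[(i)] If $k$ is even, then $\Theta_b\sigma$ is irreducible.
\item[(ii)] Let $k=2h+1$ with $h\ge1$, and put $\sigma_1=\theta_b^{2h}(\sigma)$. Then $\Theta_b\sigma$ has the same composition factors as $\zeta\times\cdots\times\zeta\rtimes\Theta_b\sigma_1$, with $h$ factors $\zeta$. Its length is one more than that of $\Theta_b\sigma_1$. In particular, it is reducible.
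\item[(iii)] If $k=1$, then $\Theta_b\sigma$ is reducible if and only if $\pi$ is adjacent to a regular representation whose lift to $H$ is zero.
\end{itemize}
\end{thm}

\begin{proof}
Part (iii) follows from Theorem \ref{regular}(iii). Let $k\ge2$ and $\sigma_0=\theta_b^2(\sigma)$. This representation is regular. By Theorem \ref{regular}, $\Theta_{-b}\sigma_0=\pi$ and $\Xi^+\sigma_0=\sigma$. So Lemma \ref{zeta}(i) gives
\[
\zeta\rtimes\sigma_0\cong\sigma\oplus\Xi^-\sigma_0 .
\]
If $k=2$, then $\Theta_b\sigma_0=0$, and Lemma \ref{four} gives $\Theta_b(\zeta\rtimes\sigma_0)\cong\pi$. Hence $\Theta_b\sigma=\pi$.

Let $k\ge3$ and put $N=\Theta_b\sigma_0\neq0$. By \eqref{cons}, $\Xi^-\sigma_0=0$, so $\sigma=\zeta\rtimes\sigma_0$. By Lemma \ref{four}, $\Theta_b\sigma$ and $\zeta\rtimes N$ have the same composition factors, apart possibly from the multiplicity of $\pi$.

By Theorem \ref{regular}, $\Theta_{-b}N=\sigma_0$. Lemma \ref{zeta}(i) then gives $\zeta\rtimes N\cong\pi\oplus\Xi^-N$. Every composition factor of $\Xi^-N$ has a non-zero $\Theta_b^-$, whereas $\Theta_b^-\pi=0$. So $\pi$ occurs once in $\zeta\rtimes N$, as it does in $\Theta_b\sigma$. Hence, in the Grothendieck group,
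\begin{equation}\label{rec}
[\Theta_b\sigma]=[\zeta\rtimes N]=[\pi]+[\Xi^-N].
\end{equation}

By Theorem \ref{regular}(i) and the tower property, the length of $\Xi^-N$ is the number of composition factors of $N$ on which $\Theta^-_{-b}$ is non-zero. Those other than $\theta_b\sigma_0$ are killed by $\Theta^+_{-b}$, so they all count. By \eqref{cons}, $\theta_b\sigma_0$ counts if and only if $\theta_b^2\sigma_0=0$, that is, if and only if $k=3$. Thus $\Theta_b\sigma$ is longer than $\Theta_b\sigma_0$ by one if $k=3$, and the two have the same length if $k\ge4$. Since $k(\sigma_0)=k-2$, parts (i) and (ii) follow from \eqref{rec} by induction.
\end{proof}

By Corollary \ref{leading}, $k(\sigma)=k(\sigma^\flat)$ for every $\sigma$. We can therefore drop the regularity assumption as follows.

\begin{cor}
Let $\sigma$ be any irreducible representation with $\Theta_b\sigma\neq0$. If $k(\sigma)$ is odd and greater than one, then $\Theta_b\sigma$ is reducible. If $k(\sigma)$ is even, then every composition factor $\pi'$ of the kernel of $\Theta_b\sigma\onto\theta_b\sigma$ has $d(\pi')<d(\sigma)$. \qed
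\end{cor}

A tempered $\sigma$ is regular, and by \cite[Theorems 4.1 and 4.3]{AG} the number $k(\sigma)$ is the multiplicity of $\chi\otimes S_b$ in its $L$-parameter. In that case $\Theta_b\sigma$ is irreducible for $k=1$ by \cite{H1}. So Theorem \ref{parity} gives back the remaining cases of \cite{H1} and the length two statement of \cite{H2}.

For non-tempered representations the case $k=1$ behaves differently. Let $G$ be the split $\mathrm{O}(4)$, $H=\Sp(4)$ and $\pi=L(\delta[0,1];1)$, so that $b=1$. Since $\pi\cong\pi\otimes\det$, we have $\theta(\pi)\neq0$ and $k(\theta(\pi))=1$ by \eqref{cons}. The maximal proper subrepresentation of the standard module of $\pi$ is a sum $D\oplus(D\otimes\det)$ of two discrete series, where $D$ is the lift of the Steinberg representation of $\SL(2)$. Thus $D\otimes\det$ is regular and adjacent to $\pi$, and its lift to $H$ is zero by \eqref{cons}. So $\Theta'(\theta(\pi))$ is reducible.

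\bigskip

It remains to separate the two directions in Theorem \ref{main} when there is a pole. For this we express an arbitrary big lift through a single irreducible representation, whose Langlands data are given in \cite{BH}.

\begin{prop}\label{formula}
Let $\xi\in\Irr(K)$, and let $l$ be odd with $\Theta_l\xi\neq0$. Choose $r$ greater than the Witt index of $U$, such that $l-2r<0$ and $L(s,\xi\times\chi)$ is holomorphic at $\frac{1-l}2+r$. Put
\[
\Sigma=\theta_{l-2r}(\xi),\qquad \mu=\zeta\bigl(\tfrac{l+1}2-r,\tfrac{l-1}2\bigr).
\]
Then $\Theta_l\xi\cong(R_{P_r}(\Sigma)\otimes\mu^{-1})_{\GL_r}$. Equivalently, $\Hom(\Theta_l\xi,X)\cong\Hom(\Sigma,\mu\rtimes X)$ for every $X$.
\end{prop}

\begin{proof}
By Theorem \ref{regular}(i), with $2r-l$ in place of $b$, we have $\Sigma=\Theta_{l-2r}\xi$. We compute the $\GL_r$-coinvariants of $R_{P_r}(\omega)\otimes\mu^{-1}$, where $P_r$ lies in the partner of level $l-2r$, by means of \eqref{kudla}. The piece $J^r$ is zero by the choice of $r$. For $0<j<r$, formula \eqref{frob} leads to coinvariants in which $\GL_{r-j}$ acts by $\nu^{-j}$, and these vanish. The piece $J^0$ gives the Weil representation of level $l$. Tensoring with $\xi^\eta$ and taking $K$-coinvariants proves the formula. The second form follows by Frobenius reciprocity.
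\end{proof}

\begin{cor}\label{single}
Let $\xi$, $l$, $\Sigma$ and $\mu$ be as above, and take $b=|l|$. Then $\Theta_l\xi$ is reducible if and only if there are an obstruction $\xi'$ for $\theta_l\xi$ and a non-split extension $0\to\xi'\to X\to\theta_l\xi\to0$ such that $\Sigma$ embeds in $\mu\rtimes X$.
\end{cor}

\begin{proof}
If $\Theta_l\xi$ is reducible, it has a non-split quotient $X$ of length two. This is also a quotient of the round trip of $\theta_l\xi$, so its subrepresentation is an obstruction by Proposition \ref{two}. By Proposition \ref{formula}, $\Sigma$ embeds in $\mu\rtimes X$. Conversely, such an embedding gives a non-zero map $\Theta_l\xi\to X$. An obstruction is not isomorphic to $\theta_l\xi$, so by Howe duality this map is onto.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} H.~Atobe and W.~T.~Gan, \emph{Local theta correspondence of tempered representations and Langlands parameters}, Invent. Math. 210 (2017), 341--415.

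\bibitem{BH} P.~Baki\'c and M.~Hanzer, \emph{Theta correspondence for $p$-adic dual pairs of type I}, J. Reine Angew. Math. 774 (2021), 63--117.

\bibitem{CLLTZ} R.~Chen, Y.~Li, X.~Long, C.~Tang and J.~Zou, \emph{Godement--Jacquet $L$-function and homological theta lifting}, arXiv:2507.07531.

\bibitem{CZ} R.~Chen and J.~Zou, \emph{Big theta equals small theta generically}, arXiv:2309.06343.

\bibitem{Dr} J.~Droschl, \emph{Higher theta lifts via BGG resolutions}, arXiv:2611.07090.

\bibitem{FSX} Y.~Fang, B.~Sun and H.~Xue, \emph{Godement--Jacquet $L$-functions and full theta lifts}, Math. Z. 289 (2018), 593--604.

\bibitem{Ga} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem{GI} W.~T.~Gan and A.~Ichino, \emph{Formal degrees and local theta correspondence}, Invent. Math. 195 (2014), 509--672.

\bibitem{GT} W.~T.~Gan and S.~Takeda, \emph{A proof of the Howe duality conjecture}, J. Amer. Math. Soc. 29 (2016), 473--493.

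\bibitem{H1} M.~Hanzer, \emph{On the Mui\'c conjecture--the irreducibility of the big theta lift}, arXiv:2510.10389.

\bibitem{H2} M.~Hanzer, \emph{On the Mui\'c conjecture II--the structure of the big theta lift}, arXiv:2612.09534.

\bibitem{K} S.~Kudla, \emph{On the local theta-correspondence}, Invent. Math. 83 (1986), 229--255.

\bibitem{KR1} S.~Kudla and S.~Rallis, \emph{Ramified degenerate principal series representations for $\Sp(n)$}, Israel J. Math. 78 (1992), 209--256.

\bibitem{KR2} S.~Kudla and S.~Rallis, \emph{On first occurrence in the local theta correspondence}, in: Automorphic representations, $L$-functions and applications, de Gruyter, 2005, 273--308.

\bibitem{Mi} A.~M\'inguez, \emph{Correspondance de Howe explicite: paires duales de type II}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008), 717--741.

\bibitem{MT} C.~M{\oe}glin and M.~Tadi\'c, \emph{Construction of discrete series for classical $p$-adic groups}, J. Amer. Math. Soc. 15 (2002), 715--786.

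\bibitem{MVW} C.~M{\oe}glin, M.-F.~Vign\'eras and J.-L.~Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

\bibitem{Mu} G.~Mui\'c, \emph{On the structure of theta lifts of discrete series for dual pairs $(\Sp(n),\mathrm{O}(V))$}, Israel J. Math. 164 (2008), 87--124.

\bibitem{Pr} D.~Prasad, \emph{Homological aspects of branching laws}, arXiv:2302.03492.

\bibitem{SZ} B.~Sun and C.-B.~Zhu, \emph{Conservation relations for local theta correspondence}, J. Amer. Math. Soc. 28 (2015), 939--983.

\bibitem{Ta} M.~Tadi\'c, \emph{Structure arising from induction and Jacquet modules of representations of classical $p$-adic groups}, J. Algebra 177 (1995), 1--33.

\bibitem{Wu} K.~Wu, \emph{On irreducibility and multiplicity one property for non-Archimedean type-II theta lifting}, arXiv:2609.39683.

\bibitem{Y1} S.~Yamana, \emph{Degenerate principal series representations for quaternionic unitary groups}, Israel J. Math. 185 (2011), 77--124.

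\bibitem{Y2} S.~Yamana, \emph{$L$-functions and theta correspondences}, Invent. Math. 196 (2014), 651--732.

\end{thebibliography}
\end{document}
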